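\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ra}{\rightarrow}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title[Poincar\'e bundles]{On Poincar\'e bundles and cyclic coverings of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a curve of genus $g \geq 2$ and $\cU$ a universal bundle for the stable bundles on $X$ of rank $n \geq 2$ with a fixed determinant of degree prime to $n$. Lange and Newstead proved that distinct points of $X$ give non-isomorphic restrictions of $\cU$ to the moduli space. We give a short elementary proof, valid for all such $g$ and $n$, using line bundles on an \'etale cyclic covering of $X$.
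\end{abstract}
\maketitle

\section{Introduction}

\noindent
Fix a non-singular complex projective curve $X$ of genus $g \geq 2$, an integer $n \geq 2$ and a line bundle $L$ on $X$ whose degree $d$ is prime to $n$. The stable bundles of rank $n$ and determinant $L$ have a moduli space $M$, and $X \times M$ carries a universal bundle $\cU$. If $\cE$ is a bundle on a product $X \times T$ and $x \in X$, we write $\cE_x$ for the bundle $\cE|\{x\} \times T$ on $T$.

M. S. Narasimhan and S. Ramanan \cite{nr} identified the space of infinitesimal deformations of $\cU_x$ with the tangent space of $X$ at $x$. Since $\cU_x$ is stable \cite[Proposition 2.1]{ln}, the map $x \mapsto \cU_x$ is therefore an \'etale covering of a component of a moduli space of bundles on $M$. It is an isomorphism by the following theorem, which is the main result of H. Lange and P. E. Newstead in \cite{ln}.\\

\noindent
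{\bf Theorem}
{\it For any two distinct points $x$ and $y$ of $X$, the bundles $\cU_x$ and $\cU_y$ are not isomorphic.}\\

The proof in \cite{ln} obtains a family of extensions from cohomological estimates on $X \times X$, computes a second Chern class in a Chow group, and concludes by means of the deformation theorem of \cite{nr}. The theorem also follows from the much deeper fact that $\cU$ embeds the derived category of $X$ in that of $M$, for which see K.-S. Lee and H.-B. Moon \cite{lm}. The shortest earlier argument known to us is that of I. Biswas, T. L. G\'omez and V. Mu\~noz \cite[Lemma 4.1]{bgm}, who restrict $\cU_x$ to a Hecke cycle. Its substantial ingredient is the existence of $(0,1)$-stable bundles \cite[Proposition 5.4]{nrh}. This is proved by bounding, inside a second moduli space, the dimensions of the loci of bundles having a subbundle of given rank and degree.

The proof given here needs none of these results, and no cohomology. For $n \geq 3$ we write down a single family of stable bundles, parametrized by an \'etale cyclic covering of $X$, whose restriction to each $x \in X$ is a sum of line bundles from which $x$ can be read off. For $n=2$ we keep the Hecke argument, the same covering supplying the bundle it requires.

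The only property of $M$ that we use is the universal one. If $\cE$ is a family of stable bundles of rank $n$ and determinant $L$ parametrized by a variety $T$, then there are a morphism $f: T \ra M$ and a line bundle $N$ on $T$ with $(\id \times f)^*\cU \simeq \cE \otimes \pr_2^*N$. Thus $f^*\cU_x \simeq \cE_x \otimes N$ for all $x$, and so
\begin{equation} \label{test}
\cU_x \simeq \cU_y \quad \Longrightarrow \quad \cE_x \simeq \cE_y.
\end{equation}

The idea of applying (\ref{test}) to a family twisted by the diagonal is taken from \cite{ln}. Direct images under \'etale cyclic coverings were studied in \cite{nrp}. A splitting of the pull-back of $\cU_x$ into line bundles was used by V. Balaji, L. Brambila-Paz and P. E. Newstead \cite[Proposition 2.4]{bbn} to prove that $\cU_x$ is semistable. They work with a ramified spectral covering, whose Prym variety has only a rational map to $M$. Our parameter curve is an Abel--Prym curve, and such curves are used in \cite{bgp} to study Picard bundles. What we add is the observation that, for an \'etale covering, this curve already proves the theorem when $n \geq 3$.

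Section 2 contains two lemmas on cyclic coverings. Both are known, and we include their proofs. We treat rank $2$ in Section 3 and all higher ranks in Section 4.

\section{Cyclic coverings}

\noindent
A surjection from $H_1(X,\ZZ) \simeq \ZZ^{2g}$ onto $\ZZ/n\ZZ$ defines a connected \'etale cyclic covering
$$
\pi: Y \ra X
$$
of degree $n$. The curve $Y$ has genus $n(g-1)+1 > g$. The covering group acts freely on $Y$; let $\sigma$ be a generator.

\begin{lemma} \label{direct}
For any line bundle $A$ and any divisor $D$ on $Y$,\\
{\em (a)} $\pi_*A$ is semistable of rank $n$ and degree $\deg A$;\\
{\em (b)} $\det \pi_*(A(D)) \simeq (\det \pi_*A)(\pi_*D)$.
\end{lemma}

\begin{proof}
As $\pi$ is \'etale and Galois,
$$
\pi^*\pi_*A \simeq \bigoplus_{i=0}^{n-1} (\sigma^i)^*A.
$$
This is a sum of line bundles of the same degree, so it is semistable. Since $\pi^*$ multiplies the degrees of $\pi_*A$ and of all its subbundles by $n$, (a) follows. It is enough to prove (b) when $D$ is a point $p$. In that case take determinants in the exact sequence
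\[
0 \ra \pi_*A \ra \pi_*(A(p)) \ra \CC_{\pi(p)} \ra 0. \qedhere
\]
\end{proof}

The next lemma says that the Abel--Prym map of $\pi$ is injective (compare \cite[Section 3]{lo}).

\begin{lemma} \label{abel}
Let $n \geq 3$ and $p,q \in Y$. If $\sigma p - p \sim \sigma q - q$, then $p=q$.
\end{lemma}

\begin{proof}
Suppose $p \neq q$. The divisors $D = p + \sigma q$ and $\sigma p + q$ are linearly equivalent. They are distinct, because $p$ is neither $\sigma p$ nor $q$. Hence $|D|$ is a $g^1_2$, and so is $|\sigma D|$. A curve of genus at least $2$ has at most one $g^1_2$ \cite[IV, Proposition 5.3]{har}, so
$$
\sigma p + \sigma^2 q = \sigma D \sim D \sim \sigma p + q.
$$
As $Y$ is not rational, this gives $\sigma^2 q = q$. But for $n \geq 3$ the automorphism $\sigma^2$ has no fixed point.
\end{proof}

\section{The case $n=2$}

\noindent
Lemma \ref{abel} fails when $n=2$ and $Y$ is hyperelliptic, so in rank $2$ we use a Hecke line, as in \cite{nrh} and \cite{bgm}. Note that $d$ is now odd.\\

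{\it Proof of the Theorem for $n=2$}. Since $Y$ has larger genus than $X$, there is a line bundle $B$ of degree $d+1$ on $Y$ which is not a pull-back from $X$. The bundle $F = \pi_*B$ has degree $d+1$. Tensoring $B$ by $\pi^*C$ with $C \in \Pic^0(X)$ multiplies $\det F$ by $C^2$, so we may assume that $\det F \simeq L(x)$. If $S \subset F$ is an invertible subsheaf, the adjoint map $\pi^*S \ra B$ is non-zero and is not an isomorphism. Hence $2\deg S \leq d$ and, $d$ being odd,
\begin{equation} \label{sub}
\deg S < d/2.
\end{equation}

Let $\PP^1$ be the line of $1$-dimensional quotients of the fibre $F_x$, with tautological sequence
$$
0 \ra \cO(-1) \ra F_x \otimes \cO \ra \cO(1) \ra 0,
$$
and let $i$ be the inclusion of $\{x\} \times \PP^1$ in $X \times \PP^1$. Define a vector bundle $\cE$ on $X \times \PP^1$ by the elementary transformation
\begin{equation} \label{hecke}
0 \ra \cE \ra \pr_1^*F \ra i_*\cO(1) \ra 0.
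\end{equation}
The last term is flat over $\PP^1$, so each $\cE|X \times \{t\}$ is the kernel of a surjection $F \ra \CC_x$. It has determinant $L$ and is stable by (\ref{sub}).

For $y \neq x$, the bundle $\cE_y \simeq F_y \otimes \cO$ is trivial. On the other hand, restricting (\ref{hecke}) to $\{x\} \times \PP^1$ shows that $\cE_x$ maps onto $\cO(-1)$, so $\cE_x$ is not trivial. By (\ref{test}), $\cU_x \not\simeq \cU_y$. \hfill$\square$

\section{Proof of the Theorem for $n \geq 3$}

\noindent
Every divisor on $X$ is the image of a divisor on $Y$. By Lemma \ref{direct} (b) there is therefore a line bundle $A$ on $Y$ with $\det \pi_*A \simeq L$. Let $\Delta$ be the diagonal of $Y \times Y$ and $\Gamma = \{(p,\sigma p) : p \in Y\}$ the graph of $\sigma$. Put
$$
\cE = (\pi \times \id)_*\bigl(\pr_1^*A \otimes \cO(\Gamma - \Delta)\bigr).
$$
Since $\pi \times \id$ is finite and \'etale of degree $n$, this is a vector bundle of rank $n$ on $X \times Y$, and the direct image commutes with base change. Thus, for all $t \in Y$ and $x \in X$,
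\begin{align}
\cE|X \times \{t\} &\simeq \pi_*\bigl(A(\sigma^{-1}t - t)\bigr), \label{member}\\
\cE_x &\simeq \bigoplus_{p \in \pi^{-1}(x)} \cO_Y(\sigma p - p). \label{split}
\end{align}
As $\pi_*(\sigma^{-1}t - t) = 0$, Lemma \ref{direct} shows that the bundles (\ref{member}) are semistable with determinant $L$. They are stable because $d$ is prime to $n$. So (\ref{test}) applies to $\cE$.\\

{\it Proof of the Theorem}. Suppose $\cU_x \simeq \cU_y$. Then there is an isomorphism $\cE_x \ra \cE_y$. By (\ref{split}), one of its components is a non-zero homomorphism
$$
\cO_Y(\sigma p - p) \ra \cO_Y(\sigma q - q)
$$
with $\pi(p) = x$ and $\pi(q) = y$. Both line bundles have degree $0$, so this is an isomorphism. Lemma \ref{abel} gives $p=q$, and hence $x=y$. \hfill$\square$

\end{document}
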